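\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Kcb}{K_{\mathrm{cb}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\cond}{\operatorname{cond}}
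\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Sharp spectral constants for sectors]{Sharp spectral constants for sectors by interpolation along a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A25; Secondary 47A12, 47A60, 47A57}
\keywords{Complete spectral set, numerical range, sectorial operator, lens, linear pencil, complex interpolation, trace inequality}

\begin{abstract}
We study the best constant in the matrix-valued analytic functional calculus of operators whose numerical range lies in a sector of opening $2\alpha<\pi$. Putinar and Tsikalas found this constant for the right angle, and placed it between $2^{1-2\alpha/\pi}$ and $\sqrt{4-8\alpha/\pi}$ for acute angles. We prove that it equals $2^{1-2\alpha/\pi}$ for each of the openings $\pi/4,\pi/8,\pi/16,\dots$. For every $\alpha\le\pi/4$, the square of such an operator is similar to an operator with numerical range in the doubled sector, and the best condition number is exactly $2^{2\alpha/\pi}$. The proofs extend the function to the bidisk, embed the operator in a pencil $P+\lambda Q$ with positive coefficients, and apply the maximum principle in $\lambda$. The method lowers the best known upper bound for every opening other than the right angle. It determines the constant up to a factor $1+O(\alpha^3)$ for thin sectors, and to first order for sectors close to a half-plane.
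\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{The constant of a sector}
For $0<\alpha\le\pi/2$ let $S_\alpha=\{z\ne0:|\arg z|<\alpha\}$. We denote by $\Kcb(\alpha)$ the smallest constant in the inequality
\begin{equation}\label{eq:def}
\norm{F(A)}\le\Kcb(\alpha)\sup_{S_\alpha}\norm F .
\end{equation}
Here $A$ runs over the bounded Hilbert space operators with spectrum $\sigma(A)\subset S_\alpha$ and numerical range $W(A)\subseteq\overline{S_\alpha}$, and $F$ over the bounded holomorphic functions from $S_\alpha$ to the matrix algebras $M_d$, $d\ge1$. Allowing only $d=1$ gives the scalar constant $K(\alpha)$. By von Neumann's inequality, $\Kcb(\pi/2)=1$. The same constants govern lenses and crescents of vertex angle $2\alpha$, and unbounded m-sectorial operators (Remark~\ref{rem:transfer}).

The study of these constants was begun by Crouzeix and Delyon \cite{CD03} and continued in \cite{Cr04,BC06,Cr16,Ze26}. The complete Crouzeix inequality \cite{OAI,OAI2} gives $\Kcb(\alpha)\le2$. Putinar and Tsikalas turned the proof in \cite{OAI} into a general theorem on accretive moment maps, and deduced from it the upper bound in
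\begin{equation}\label{eq:PT}
2^{1-2\alpha/\pi}\le K(\alpha)\le\Kcb(\alpha)\le\max\big\{\sqrt2,\sqrt{4-8\alpha/\pi}\big\}\qquad(0<\alpha<\pi/2);
\end{equation}
the lower bound is also theirs \cite[Theorem~C, Propositions~5.13 and~5.15]{PT}. In particular $\Kcb(\pi/4)=\sqrt2$. As far as we know, this was the only exact value available for $0<\alpha<\pi/2$. For wide sectors, a better upper bound is that of Crouzeix \cite{Cr25},
\begin{equation}\label{eq:Cr}
\Kcb(\alpha)\le1-\frac\alpha\pi+\sqrt{2-\frac{4\alpha}\pi+\frac{\alpha^2}{\pi^2}} .
\end{equation}
For $\pi/4<\alpha<\pi/2$, a better lower bound comes from $2\times2$ matrices \cite[Theorem~4.2]{Cr04} (see \cite[Remark~5.16]{PT}):
\begin{equation}\label{eq:2x2}
K(\alpha)\ge\sup_{0<t<1}\,\tan\frac{\pi t}4\,\frac{\sin\alpha+\sqrt{\sin^2\alpha-\sin^2\alpha t}}{\sin\alpha t}\ge\frac{\pi\sin\alpha}{2\alpha}.
\end{equation}
The values of the constants for acute and for obtuse openings are the first two open questions of \cite{PT}. It is also shown there that no choice of auxiliary space for the class makes the moment map theorem improve on \eqref{eq:PT} \cite[Proposition~5.14, Remark~3.7]{PT}.

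\subsection*{Interpolation along a pencil}
Our approach is to compare different sectors with each other. After a rotation, the hypothesis on $W(A)$ says that $A=P+e^{2i\alpha}Q$ with $P,Q\ge0$. So $A$ belongs to the pencil $A_\lambda=P+\lambda Q$, $\Ip\lambda>0$, whose members are sectorial of opening $\arg\lambda$ and become self-adjoint on the real axis. The function $F$ can be made to vary with $\lambda$ as well. Indeed, sectors of all openings occur as slices of a product of two half-planes, and $\Kcb(\alpha)$ is the norm of the best extension from a slice to this product (Lemma~\ref{lem:ext}). The three lines theorem in $\lambda$ then yields the following.

\begin{theoremA}[Corollary~\ref{cor:dyadic}]
For $0<\alpha,\beta<\pi/2$,
\[
\Kcb(2\alpha\beta/\pi)\le\Kcb(\alpha)^{2\beta/\pi}\,\Kcb(\beta).
\]
Consequently, for $\alpha=\pi/2^k$, $k=2,3,4,\dots$,
\[
K(\alpha)=\Kcb(\alpha)=2^{1-2\alpha/\pi}.
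\]
\end{theoremA}

The step from one of these angles to the next is an instance of a similarity theorem that is sharp in the whole range $0<\alpha\le\pi/4$. We write $\cond G=\norm G\norm{G^{-1}}$.

\begin{theoremB}[Corollary~\ref{cor:square}]
Let $0<\alpha\le\pi/4$, $\sigma(A)\subset S_\alpha$ and $W(A)\subseteq\overline{S_\alpha}$. There is an invertible $G$ with
\[
W(GA^2G^{-1})\subseteq\overline{S_{2\alpha}},\qquad\cond G\le2^{2\alpha/\pi}.
\]
For no such $\alpha$ can $2^{2\alpha/\pi}$ be replaced by a smaller constant.
\end{theoremB}

\subsection*{Arbitrary openings}
To reach the other angles we open the sector continuously. The cost of an infinitesimal opening is a harmonic function of the parameter of the pencil, which we estimate by trace inequalities. Put
\begin{equation}\label{eq:q}
b=\frac{2\log2}\pi,\qquad q(t)=\frac{\arctan(b\tan t)}t\quad(0<t<\pi/2).
\end{equation}

\begin{theoremC}[Theorem~\ref{thm:flow}, Corollaries~\ref{cor:acute} and~\ref{cor:wide}]
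For $0<\alpha<\beta\le\pi/2$,
\[
\Kcb(\alpha)\le\Kcb(\beta)\exp\int_\alpha^\beta q(t)\,dt .
\]
This has the following consequences.
\begin{enumerate}[(a)]
\item If $0<\alpha\le\pi/4$ and $\beta$ is the smallest number $\pi/2^k\ge\alpha$, then
\[
\Kcb(\alpha)\le2^{1-2\alpha/\pi}e^{(\beta^3-\alpha^3)/21}<2^{1-2\alpha/\pi}\min\{e^{\alpha^3/3},\,1.021\}.
\]
\item $\Kcb(\pi/2-\epsilon)\le e^\epsilon$ for $0<\epsilon<\pi/2$. As $\epsilon\downarrow0$, both $K(\pi/2-\epsilon)$ and $\Kcb(\pi/2-\epsilon)$ equal $1+\epsilon+o(\epsilon)$.
\end{enumerate}
\end{theoremC}

For comparison, the ratio of the two sides of \eqref{eq:PT} differs from $1$ at first order in $\alpha$, and \eqref{eq:Cr} is $1+4\epsilon/\pi+O(\epsilon^2)$. For moderately obtuse sectors, a stronger estimate comes from the Schwarz--Pick lemma.

\begin{theoremD}[Theorem~\ref{thm:obtuse}]
For $\pi/4<\alpha<\pi/2$,
\[
\Kcb(\alpha)\le\sqrt2\,\Big(\frac{\pi\sin2\alpha}{4\alpha}\Big)^{\kappa}<\sqrt2,
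\]
where
\begin{equation}\label{eq:kappa}
\rho=\tan\Big(\frac{\pi^2}{8\alpha}-\frac\pi4\Big),\qquad\kappa=\frac1{\log\rho}\,\log\frac{1+\sqrt2\rho}{\sqrt2+\rho}.
\end{equation}
\end{theoremD}

\subsection*{What is new}
Theorems~A--D appear to be new, except for the case $\alpha=\pi/4$ of the sharp statements in Theorems~A and~B. That case is due to \cite{PT}, and it is the starting point of our arguments. Our results improve on the smaller of the upper bounds \eqref{eq:PT} and \eqref{eq:Cr} for every $\alpha\in(0,\pi/2)$ except $\pi/4$ (Remarks~\ref{rem:acute} and~\ref{rem:obtuse}). Here are some values, with lower bounds rounded down and upper bounds rounded up.
\begin{center}\small
\begin{tabular}{@{}lllll@{}}
\toprule
$\alpha$ & Lower bound & Earlier upper bound & New upper bound & Theorem\\
\midrule
$\pi/16$ & $1.834$ & $1.871$ & $2^{7/8}$ (sharp) & A\\
$\pi/12$ & $1.781$ & $1.826$ & $1.786$ & C\\
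$\pi/8$ & $1.681$ & $1.733$ & $2^{3/4}$ (sharp) & A\\
$\pi/6$ & $1.587$ & $1.633$ & $1.614$ & C\\
$\pi/3$ & $1.299$ & $1.415$ & $1.320$ & D\\
$3\pi/8$ & $1.231$ & $1.415$ & $1.263$ & D\\
\bottomrule
\end{tabular}
\end{center}
\medskip

Several of the tools are classical. The link between von Neumann inequalities and extension to the bidisk is found in the work of Cole and Wermer \cite{CW} and of Agler and McCarthy \cite{AM}. Pascoe \cite{Pa} exploits it for the cross, and Zeng \cite{Ze26} uses an explicit extension of one function on the right-angle sector. Applying the three lines theorem to an analytic family of operators is the method of Stein \cite{St}. What we add is the joint variation of the slice and of the operator, and the trace inequality of Proposition~\ref{prop:trace}.

\subsection*{Open questions}
We conjecture that $\Kcb(\alpha)=2^{1-2\alpha/\pi}$ for all $\alpha\le\pi/4$, but we have proved this only for $\alpha=\pi/2^k$. By Theorem~A, it would be enough to treat $\pi/8<\alpha<\pi/4$. The conjecture would also follow if $\arctan(b\tan t)$ could be replaced by $bt$ in Proposition~\ref{prop:trace} for $t\le\pi/4$. For obtuse openings, we do not know whether the first inequality in \eqref{eq:2x2} is an equality; it is one to first order at $\alpha=\pi/2$.

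\subsection*{Organization}
Section~\ref{sec:setting} restates the problem as an extension problem. Section~\ref{sec:pencil} introduces the pencil and proves Theorems~A and~B. Theorem~C is proved in Section~\ref{sec:flow} and Theorem~D in Section~\ref{sec:obtuse}; these two proofs are independent of each other.

\section{Setting}\label{sec:setting}

\subsection{Conventions}
We write $\Ip Y=(Y-Y^*)/(2i)$, and $\norm Y_1$ for the trace norm of a matrix. Inner products are conjugate linear in the first variable. Logarithms and powers are principal, $\C_\pm=\{\pm\Ip z>0\}$, and $\BB=\C_+\times\C_-$.

It is convenient to rotate the sector. For $0<\alpha\le\pi/2$ put
\[
\lambda_\alpha=e^{2i\alpha},\qquad\Sigma_\alpha=e^{i\alpha}S_\alpha=\{z:(z,z/\lambda_\alpha)\in\BB\}.
\]
Let $\Kc_\alpha$ be the class of bounded operators with $\sigma(A)\subset\Sigma_\alpha$ and $W(A)\subseteq\overline{\Sigma_\alpha}$. The second condition means that
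\begin{equation}\label{eq:signs}
\Ip A\ge0,\qquad\Ip(A/\lambda_\alpha)\le0 .
\end{equation}
If $\alpha<\pi/2$, every operator is uniquely of the form $A=P+\lambda_\alpha Q$ with $P,Q$ self-adjoint. Since $\Ip A=\sin(2\alpha)Q$ and $\Ip(A/\lambda_\alpha)=-\sin(2\alpha)P$, condition \eqref{eq:signs} then says that $P,Q\ge0$.

For $\alpha<\pi/2$ let $\Mc_\alpha\subset\Kc_\alpha$ consist of the matrices $P+\lambda_\alpha Q$, of any size, that have simple eigenvalues and positive definite $P,Q$. Every matrix in $\Kc_\alpha$ is a limit of matrices in $\Mc_\alpha$: first add a small positive multiple of $I$ to $P$ and $Q$, and then perturb.

We use the maximum principle in Lindel\"of's form \cite[Theorem~3.6.9]{Ra}. A subharmonic function on a sector or half-plane is nonpositive if it is bounded above and has nonpositive upper limit at all but finitely many boundary points.

\subsection{Extension from a slice}
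Let $\Phi:\BB\to M_d$ be bounded and holomorphic. For $p>0$ and $\lambda\ne0$ with $0<\arg\lambda\le\pi$ and $p\arg\lambda\le\pi$, define
\[
\Phi_{p,\lambda}(z)=\Phi\big(z^p,(z/\lambda)^p\big)\qquad(0<\arg z<\arg\lambda).
\]
The functions
\begin{equation}\label{eq:cayley}
\frac{z_1-i}{z_1+i},\qquad\frac{z_2+i}{z_2-i}
\end{equation}
identify $\BB$ with the bidisk $\D^2$. If $\sigma(A)\subset\Sigma_\alpha$, their values at $(A,A/\lambda_\alpha)$ commute and have spectrum in $\D$, and they are contractions exactly when \eqref{eq:signs} holds. A bounded holomorphic function on $\D^2$ is the locally uniform limit of its Fej\'er means, which are polynomials of no larger norm. So And\^o's dilation theorem \cite{An} gives
\begin{equation}\label{eq:ando}
\norm{\Phi_{1,\lambda_\alpha}(A)}\le\norm\Phi_\infty\qquad(A\in\Kc_\alpha,\ 0<\alpha\le\pi/2).
\end{equation}
The converse follows from a standard argument with quotient algebras; compare \cite{CW,AM}.

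\begin{lemma}\label{lem:ext}
Let $0<\alpha<\pi/2$ and let $F:\Sigma_\alpha\to M_d$ be bounded and holomorphic. Then
\[
\sup_{A\in\Mc_\alpha}\norm{F(A)}=\sup_{A\in\Kc_\alpha}\norm{F(A)}=\min\big\{\norm\Phi_\infty:\ \Phi_{1,\lambda_\alpha}=F\big\}.
\]
\end{lemma}

\begin{proof}
Call the first supremum $s$. It is finite by \eqref{eq:PT}, and by continuity it bounds $\norm{F(A)}$ for every matrix $A\in\Kc_\alpha$. In view of \eqref{eq:ando}, it suffices to find an extension of norm at most $s$.

Let $(z_j)$ be a dense sequence of distinct points of $\Sigma_\alpha$. Let $J_m$ be the ideal of $H^\infty(\BB)$ of functions vanishing at $(z_j,z_j/\lambda_\alpha)$ for $j\le m$. The quotient of a unital operator algebra by a proper closed ideal has a unital completely isometric representation on a Hilbert space $H$ \cite[Proposition~2.3.4]{BLM}. For $H^\infty(\BB)/J_m\cong\C^m$, such a representation has the form
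\[
\Phi\mapsto\sum_{j\le m}\Phi(z_j,z_j/\lambda_\alpha)E_j=\Phi_{1,\lambda_\alpha}(A),\qquad A=\sum_{j\le m}z_jE_j,
\]
where the $E_j$ are mutually annihilating idempotents with sum $I$. The functions \eqref{eq:cayley} are sent to contractions, so $A\in\Kc_\alpha$.

Any finite set of vectors of $H$ lies in a finite-dimensional subspace invariant under all the $E_j$. The restriction of $A$ to this subspace is a matrix in $\Kc_\alpha$, and therefore $\norm{F(A)}\le s$. Since the representation is completely isometric, there is $\Phi^{(m)}:\BB\to M_d$ with $\norm{\Phi^{(m)}}_\infty\le s+1/m$ and $\Phi^{(m)}(z_j,z_j/\lambda_\alpha)=F(z_j)$ for $j\le m$. By Montel's theorem, a subsequence converges to the required extension.
\end{proof}

\subsection{Relative constants}
For $0<\alpha<\pi/2$ and $0<p\le\pi/(2\alpha)$ put
\[
R_p(\alpha)=\sup\big\{\norm{\Phi_{p,\lambda_\alpha}(A)}:\ A\in\Kc_\alpha,\ d\ge1,\ \Phi:\BB\to M_d,\ \norm\Phi_\infty\le1\big\}.
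\]
By Lemma~\ref{lem:ext}, the supremum is unchanged if $A$ is restricted to $\Mc_\alpha$.

\begin{lemma}\label{lem:R}
\begin{enumerate}[(a)]
\item $1\le R_p(\alpha)\le\Kcb(\alpha)\le R_p(\alpha)\,\Kcb(p\alpha)$.
\item $R_p(\alpha)$ is the smallest number $R$ such that every $A\in\Kc_\alpha$ admits an invertible $G$ with $\cond G\le R$ and $GA^pG^{-1}\in\Kc_{p\alpha}$. The same holds with $A\in\Mc_\alpha$ in place of $A\in\Kc_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that $\Phi_{p,\lambda_\alpha}(z)=\Phi_{1,\lambda_{p\alpha}}(z^p)$.

(a) Only the last inequality needs proof. Let $\norm F\le1$ on $\Sigma_\alpha$. The function $w\mapsto F(w^{1/p})$ on $\Sigma_{p\alpha}$ equals $\Phi_{1,\lambda_{p\alpha}}$ for some $\Phi$ with $\norm\Phi_\infty\le\Kcb(p\alpha)$. This is Lemma~\ref{lem:ext} if $p\alpha<\pi/2$; otherwise take $\Phi(z_1,z_2)=F(z_1^{1/p})$. Then $F=\Phi_{p,\lambda_\alpha}$, and the inequality follows.

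(b) For $A\in\Kc_\alpha$, the map $\Phi\mapsto\Phi_{p,\lambda_\alpha}(A)$ is a unital homomorphism on $H^\infty(\BB)$, of completely bounded norm at most $R_p(\alpha)$. By Paulsen's similarity theorem \cite[Theorem~9.1]{Pau}, it becomes completely contractive after conjugation by some $G$ with $\cond G\le R_p(\alpha)$. Testing on \eqref{eq:cayley} gives $GA^pG^{-1}\in\Kc_{p\alpha}$. Conversely, if $GA^pG^{-1}\in\Kc_{p\alpha}$, then $\norm{\Phi_{p,\lambda_\alpha}(A)}\le\norm\Phi_\infty\cond G$ by \eqref{eq:ando}.
\end{proof}

\section{The interpolation theorem}\label{sec:pencil}

\begin{lemma}\label{lem:pencil}
Let $P+\lambda_\alpha Q\in\Mc_\alpha$ and put $A_\lambda=P+\lambda Q$. Let $p>0$, let $\Lambda=\{\lambda\in\C_+:p\arg\lambda\le\pi\}$, and let $\Phi:\BB\to M_d$ be bounded and holomorphic. Then
\[
\varphi(\lambda)=\Phi_{p,\lambda}(A_\lambda)
\]
is bounded and continuous on $\Lambda$, and holomorphic in its interior. For all but finitely many real $r\in\partial\Lambda$,
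\begin{equation}\label{eq:real}
\limsup_{\lambda\to r}\norm{\varphi(\lambda)}\le\limsup_{\lambda\to r}\norm{\Phi_{p,\lambda}}_\infty\le\norm\Phi_\infty .
\end{equation}
\end{lemma}

\begin{proof}
As $P$ and $Q$ are positive definite, $W(A_\lambda)$ is a compact subset of the open sector $\{0<\arg z<\arg\lambda\}$. Hence $A_\lambda\in\Kc_{(\arg\lambda)/2}$, and $\norm{\varphi(\lambda)}\le2\norm\Phi_\infty$ by \eqref{eq:PT}. Near any point of $\Lambda$ we have
\[
\varphi(\lambda)=\frac1{2\pi i}\int_\Gamma\Phi\big(z^p,(z/\lambda)^p\big)\otimes(z-A_\lambda)^{-1}\,dz
\]
with a fixed contour $\Gamma$, and the integral is holomorphic in $\lambda$.

The discriminant of the characteristic polynomial of $A_\lambda$ is a polynomial in $\lambda$ which does not vanish at $\lambda_\alpha$. Let $r$ be a real number that is not one of its zeros. Then $A_r$ is Hermitian with simple eigenvalues. So, for $\lambda$ near $r$, the matrix $A_\lambda$ is diagonalized by a matrix $U_\lambda$ that tends to a unitary as $\lambda\to r$. Since $\norm{\varphi(\lambda)}\le\norm{\Phi_{p,\lambda}}_\infty\cond U_\lambda$, we obtain \eqref{eq:real}.
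\end{proof}

\begin{theorem}\label{thm:interp}
If $p>1$ and $0<\alpha<\beta\le\pi/(2p)$, then
\[
R_p(\alpha)\le R_p(\beta)^{\alpha/\beta}.
\]
\end{theorem}

\begin{proof}
Let $A=P+\lambda_\alpha Q\in\Mc_\alpha$ and $\norm\Phi_\infty\le1$, and let $\varphi$ be as in Lemma~\ref{lem:pencil}. Consider $\lambda=r\lambda_\beta$ with $r>0$. Then $A_\lambda\in\Kc_\beta$, and $\Phi_{p,\lambda}=\widetilde\Phi_{p,\lambda_\beta}$ for the function $\widetilde\Phi(z_1,z_2)=\Phi(z_1,r^{-p}z_2)$, which has the same norm as $\Phi$. Hence $\norm{\varphi(\lambda)}\le R_p(\beta)$ on the ray $\arg\lambda=2\beta$. On the positive axis we have \eqref{eq:real}. Thus the maximum principle applies on $\Sigma_\beta$ to the subharmonic function
\[
\log\norm{\varphi(\lambda)}-\frac{\arg\lambda}{2\beta}\log R_p(\beta).
\]
At $\lambda=\lambda_\alpha$ it gives $\norm{\Phi_{p,\lambda_\alpha}(A)}\le R_p(\beta)^{\alpha/\beta}$.
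\end{proof}

\begin{corollary}\label{cor:dyadic}
For $0<\alpha,\beta<\pi/2$ we have $\Kcb(2\alpha\beta/\pi)\le\Kcb(\alpha)^{2\beta/\pi}\Kcb(\beta)$. If $\alpha=\pi/2^k$ with $k\ge2$, then $K(\alpha)=\Kcb(\alpha)=2^{1-2\alpha/\pi}$.
\end{corollary}

\begin{proof}
Put $p=\pi/(2\alpha)$ and $\gamma=\beta/p<\alpha$. Lemma~\ref{lem:R}(a) and Theorem~\ref{thm:interp} give
\[
\Kcb(\gamma)\le R_p(\gamma)\Kcb(\beta)\le R_p(\alpha)^{\gamma/\alpha}\Kcb(\beta)\le\Kcb(\alpha)^{2\beta/\pi}\Kcb(\beta).
\]
Since $\Kcb(\pi/4)=\sqrt2$, the case $\alpha=\pi/4$ reads $\Kcb(\beta/2)\le2^{\beta/\pi}\Kcb(\beta)$. So the inequality $\Kcb(\beta)\le2^{1-2\beta/\pi}$ passes from $\beta$ to $\beta/2$. It holds for $\beta=\pi/4$, hence for every $\beta=\pi/2^k$. The matching lower bound is in \eqref{eq:PT}.
\end{proof}

By Lemma~\ref{lem:R}(b), the next statement is Theorem~B.

\begin{corollary}\label{cor:square}
$R_2(\alpha)=2^{2\alpha/\pi}$ for $0<\alpha\le\pi/4$.
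\end{corollary}

\begin{proof}
By Theorem~\ref{thm:interp}, $R_2(\alpha)^{1/\alpha}$ is nondecreasing on $(0,\pi/4]$. At $\pi/4$ it is at most $\Kcb(\pi/4)^{4/\pi}=2^{2/\pi}$. For $\gamma=\pi/2^k$ with $k\ge3$, Lemma~\ref{lem:R}(a) and Corollary~\ref{cor:dyadic} give
\[
R_2(\gamma)\ge\Kcb(\gamma)/\Kcb(2\gamma)=2^{2\gamma/\pi}.
\]
These $\gamma$ tend to $0$, so $R_2(\alpha)^{1/\alpha}$ is identically $2^{2/\pi}$.
\end{proof}

\begin{remark}\label{rem:mono}
If $p\le1$, then $\Lambda=\C_+$ in Lemma~\ref{lem:pencil}, and the maximum principle gives $R_p(\alpha)=1$. This recovers Kato's theorem on fractional powers \cite{Ka}, in the form of \cite[Lemma~5.11]{PT}. By Lemma~\ref{lem:R}(a), it shows that $\Kcb$ is nonincreasing.
\end{remark}

\begin{remark}\label{rem:transfer}
Let $\Omega\subset\C$ be the intersection of two open disks of the Riemann sphere whose boundaries cross, with vertex angle $2\alpha$. Consider the operators with spectrum in $\Omega$ for which both closed disks are spectral sets. A M\"obius map shows that the complete constant of this class is $\Kcb(\alpha)$ \cite[Lemma~5.1]{PT}. Moreover, \eqref{eq:def} remains true for m-sectorial $A$ with $W(A)\subseteq\overline{S_\alpha}$ and rational $F$ bounded on $\overline{S_\alpha}$, because the approximation arguments in \cite[Corollaries~5.17 and~5.19]{PT} preserve the constant. So our bounds for $\Kcb(\alpha)$ apply in these settings too.
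\end{remark}

\section{Opening the sector continuously}\label{sec:flow}

\subsection{A trace inequality}
In this subsection $P,Q,Z_1,Z_2\in M_n$ are positive semidefinite matrices such that $P+Q$ is invertible and
\begin{equation}\label{eq:Z}
QZ_1=0,\qquad PZ_2=0 .
\end{equation}
For $\lambda\notin(-\infty,0]$, the numerical range of $A_\lambda=P+\lambda Q$ does not meet $(-\infty,0]$. We may therefore define
\begin{gather*}
N=PZ_1-QZ_2,\qquad\nu=\norm{\Ip N}_1,\\
\psi(\lambda)=\tr(N\log A_\lambda)+\tr(QZ_2)\log\lambda,\qquad\Delta(\lambda)=-\Ip\psi(\lambda),
\end{gather*}
and $\psi$ is holomorphic on $\C\setminus(-\infty,0]$. Recall $b$ from \eqref{eq:q}.

\begin{proposition}\label{prop:trace}
For $0<t<\pi/2$ we have $\Delta(e^{2it})\le\nu\arctan(b\tan t)$.
\end{proposition}

The proof combines a bound for $\Delta$ on the negative axis with a bound for its derivative at $1$.

\begin{lemma}\label{lem:far}
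The harmonic function $\Delta$ is bounded on $\C_+$ and extends continuously to $\RR\setminus\{0\}$. For $r>0$ we have $\Delta(r)=0$ and $0\le\Delta(-r)\le\pi\nu/2$.
\end{lemma}

\begin{proof}
Let $f(z)=z\log z$, with $f(0)=0$. By \eqref{eq:Z}, $A_\lambda Z_1=PZ_1$ and $A_\lambda Z_2=\lambda QZ_2$. Hence
\begin{equation}\label{eq:psi}
\psi(\lambda)=\tr\big(Z_1f(P+\lambda Q)\big)-\tr\big(Z_2f(Q+\lambda^{-1}P)\big).
\end{equation}
On the closed upper half-plane,
\[
f(z)=\frac{i\pi z}2+\int_0^\infty f_s(z)\,ds,\qquad f_s(z)=\frac z{1+s}-\frac{iz}{z+is}=-\frac z{s(1+s)}+\frac{z^2}{s(z+is)}.
\]
Let $\Ip\lambda\ge0$ and let $x\in\ker Q$ be a unit vector. Then $\norm{(A_\lambda+is)^{-1}}\le1/s$ and $A_\lambda x=A_\lambda^*x=Px$. The two expressions for $f_s$ therefore give
\[
|\ip x{f_s(A_\lambda)x}|\le\min\big\{\norm P+2,\ (\norm P+\norm P^2)/s^2\big\}.
\]
By dominated convergence, the first term of \eqref{eq:psi} is bounded and continuous on the closed upper half-plane. The second term is treated in the same way, with $\lambda^{-1}$ in the closed lower half-plane. Both terms are real for $\lambda>0$, so $\Delta(r)=0$.

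Now put $M=P-rQ$, with positive and negative parts $M_\pm\ge0$. At $\lambda=-r$, the boundary value of $f$ is taken from above in the first term of \eqref{eq:psi} and from below in the second. This gives
\[
\Delta(-r)=\pi\tr(Z_1M_-)+\pi r^{-1}\tr(Z_2M_+)\ge0 .
\]
Let $Z=Z_1+r^{-1}Z_2$ and $Y_\pm=Z^{1/2}M_\pm Z^{1/2}$. From $2M_\pm=|M|\pm M$ and \eqref{eq:Z} we get
\[
\tfrac2\pi\Delta(-r)=\tr(Z|M|)-\tr\big(Z(P+rQ)\big)\le\tr(Y_++Y_-)-\norm{Y_+-Y_-}_1 .
\]
The inequality holds because $Y_+-Y_-=Z^{1/2}PZ^{1/2}-rZ^{1/2}QZ^{1/2}$.

The Powers--St{\o}rmer inequality \cite[Lemma~4.1]{PS} states that
\[
\tr\big(Y_+^{1/2}-Y_-^{1/2}\big)^2\le\norm{Y_+-Y_-}_1 .
\]
Also, $M_\pm^{1/2}Z^{1/2}=U_\pm Y_\pm^{1/2}$ with unitary $U_\pm$, by polar decomposition. Therefore
\[
\tfrac2\pi\Delta(-r)\le2\tr\big(Y_+^{1/2}Y_-^{1/2}\big)\le2\norm{Y_+^{1/2}Y_-^{1/2}}_1=2\norm{M_+^{1/2}Z_0M_-^{1/2}}_1,
\]
where $Z_0=EZ(I-E)$ and $E$ is the orthogonal projection onto the range of $M_+$. The arithmetic--geometric mean inequality of Bhatia and Davis \cite{BD} states that
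\[
2\norm{M_+^{1/2}Z_0M_-^{1/2}}_1\le\norm{M_+Z_0+Z_0M_-}_1 .
\]
Since $MZ=N$, we have
\[
M_+Z_0+Z_0M_-=E(MZ-ZM)(I-E)=2iE(\Ip N)(I-E).
\]
The trace norm of this matrix equals that of $\frac12\big(\Ip N-J(\Ip N)J\big)$, where $J=2E-I$. So it is at most $\nu$.
\end{proof}

\begin{lemma}\label{lem:near}
$|\psi'(1)|\le b\nu/2$.
\end{lemma}

\begin{proof}
Put $D=P+Q$ and $Y=Z_1-Z_2$, so that $N=DY$ and $\tr(QZ_2)=-\tr(YQ)$. We work in an orthonormal eigenbasis of $D$, with eigenvalues $d_j$, and put $x_{jk}=\log(d_j/d_k)$. The derivative of $\log A_\lambda$ at $\lambda=1$ has entries $Q_{jk}x_{jk}/(d_j-d_k)$, read as $Q_{jk}/d_j$ when $d_j=d_k$. Hence
\[
\psi'(1)=\sum_{j,k}\Big(g(x_{jk})+\frac{x_{jk}}2\Big)Y_{jk}Q_{kj},\qquad g(x)=\frac x2\coth\frac x2-1 .
\]
By \eqref{eq:Z}, $YQ-QY=DZ_2-Z_2D$, and so
\[
\sum_{j,k}x_{jk}Y_{jk}Q_{kj}=\tr\big((YQ-QY)\log D\big)=0 .
\]
Write $2Q=D+D^{1/2}VD^{1/2}$, where $V=D^{-1/2}(Q-P)D^{-1/2}$ is a contraction. As $g(0)=0$, we obtain
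\[
\psi'(1)=\frac12\sum_{j,k}g(x_{jk})\sqrt{d_jd_k}\,Y_{jk}V_{kj}.
\]
Differentiation of the Fourier integral $\pi\int_\RR e^{ixy}\sech^2(\pi y)\,dy=x/\sinh(x/2)$ gives
\[
g(x)=-i\pi\sinh(x/2)\int_\RR e^{ixy}\,y\sech^2(\pi y)\,dy .
\]
On the other hand, $(\Ip N)_{jk}=-i\sinh(x_{jk}/2)\sqrt{d_jd_k}\,Y_{jk}$. Thus
\[
\psi'(1)=\frac\pi2\int_\RR\tr\big(D^{iy}(\Ip N)D^{-iy}V\big)\,y\sech^2(\pi y)\,dy .
\]
The trace has modulus at most $\nu$, and $\int_\RR|y|\sech^2(\pi y)\,dy=2\pi^{-2}\log2=b/\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Put $u(\tau)=\Delta\big(-\frac{1+\tau}{1-\tau}\big)$ for $-1<\tau<1$. By Lemma~\ref{lem:far}, $0\le u\le\pi\nu/2$, and the Poisson formula gives
\[
\Delta(e^{2it})=\frac1\pi\int_0^\infty\frac{\Delta(-r)\sin2t}{1+2r\cos2t+r^2}\,dr=\frac1\pi\int_{-1}^1u(\tau)k_t(\tau)\,d\tau,
\]
where $k_t(\tau)=\tan t/(1+\tau^2\tan^2t)$. Divide by $t$ and let $t\downarrow0$. Lemma~\ref{lem:near} yields
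\[
\frac1\pi\int_{-1}^1u\,d\tau=-2\Rp\psi'(1)\le b\nu .
\]
Let $u_0$ equal $\pi\nu/2$ on $[-b,b]$ and $0$ elsewhere, so that $\int u\le\int u_0$. The kernel $k_t$ is positive and decreases in $|\tau|$. Hence $(u-u_0)(k_t-k_t(b))\le0$ pointwise, and
\[
\Delta(e^{2it})\le\frac1\pi\int_{-1}^1u_0k_t\,d\tau=\nu\arctan(b\tan t).\qedhere
\]
\end{proof}

\subsection{Construction of the similarity}

\begin{lemma}\label{lem:step}
Let $B$ be a diagonalizable matrix with spectrum in $\{0<\Ip z<2\}$. Let $0<t<\pi/2$ and $c>q(t)$, and suppose that $e^{tB}\in\Kc_t$. Then there is a Hermitian $X$ with $\norm X\le c$ such that
\[
(I+\epsilon X)^{1/2}e^{(t+\epsilon)B}(I+\epsilon X)^{-1/2}\in\Kc_{t+\epsilon}
\]
for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
Write $\lambda=e^{2it}$ and $A=e^{tB}=P+\lambda Q$ with $P,Q\ge0$. Since $A$ is invertible, so is $P+Q$. The condition on the spectrum is automatic. By \eqref{eq:signs}, we need the following two matrices to be positive semidefinite:
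\begin{align*}
\Ip\big[(I+\epsilon X)e^{(t+\epsilon)B}\big]&=\sin(2t)\,Q+\epsilon L_1+O(\epsilon^2),\\
-\Ip\big[e^{-2i(t+\epsilon)}(I+\epsilon X)e^{(t+\epsilon)B}\big]&=\sin(2t)\,P+\epsilon L_2+O(\epsilon^2).
\end{align*}
Here $L_1=\Ip[(X+B)A]$ and $L_2=-\Ip[(X+B-2i)A/\lambda]$.

It suffices to make the quadratic form of $L_1$ positive definite on $\ker Q$, and that of $L_2$ positive definite on $\ker P$. Indeed, in that case $CQ+L_1\ge\delta I$ and $CP+L_2\ge\delta I$ for some $C,\delta>0$. For small $\epsilon$, both matrices above are then at least $(\epsilon\delta-O(\epsilon^2))I$.

Let $\mathcal Z$ be the compact convex set of pairs $Z_1,Z_2\ge0$ satisfying \eqref{eq:Z} and $\tr(Z_1+Z_2)=1$. If $\mathcal Z$ is empty, both kernels are trivial and we take $X=0$. Otherwise we must find $X$ for which
\[
\tr(L_1Z_1)+\tr(L_2Z_2)=\Ip\tr\big((X+B)N\big)+2\tr(QZ_2)=\tr(X\Ip N)-\frac{\Delta(\lambda)}t
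\]
is positive on all of $\mathcal Z$. For a fixed pair, the maximum of this expression over Hermitian $X$ with $\norm X\le c$ is $c\nu-\Delta(\lambda)/t$. By Proposition~\ref{prop:trace}, this is at least $(c-q(t))\nu$.

We check that $\nu>0$. Choose $T$ with $TAT^{-1}$ diagonal, and put $S=T^*T$. Since $\sigma(A)\subset\Sigma_t$, the matrices $\Ip(SA)$ and $-\Ip(SA/\lambda)$ are positive definite. Hence
\[
\tr(S\Ip N)=\tr\big(Z_1\Ip(SA)\big)-\tr\big(Z_2\Ip(SA/\lambda)\big)>0,
\]
and $\Ip N\ne0$. By compactness, the maximum over $X$ has a positive minimum on $\mathcal Z$. The expression is affine in $X$ and linear in $(Z_1,Z_2)$, so the minimax theorem provides the required $X$.
\end{proof}

\begin{theorem}\label{thm:flow}
For $0<\alpha<\beta\le\pi/2$,
\[
\frac{\Kcb(\alpha)}{\Kcb(\beta)}\le R_{\beta/\alpha}(\alpha)\le\exp\int_\alpha^\beta q(t)\,dt .
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:R}(a). For the second, let $A\in\Mc_\alpha$, $B=\alpha^{-1}\log A$ and $\eta>0$. Consider the set of $t\in[\alpha,\beta]$ for which some invertible $G$ satisfies
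\[
Ge^{tB}G^{-1}\in\Kc_t,\qquad\cond G\le\exp\int_\alpha^t(q(s)+\eta)\,ds .
\]
This set contains $\alpha$. It is closed, as one sees by normalizing $\norm G=1$ and passing to a convergent subsequence. Let $t$ be its largest element, with corresponding $G$.

Suppose that $t<\beta$, and apply Lemma~\ref{lem:step} to $GBG^{-1}$ with $c=q(t)+\eta/2$. Since $\cond(I+\epsilon X)^{1/2}\le\exp(c\epsilon+O(\epsilon^2))$ and $q$ is continuous, the matrix $(I+\epsilon X)^{1/2}G$ shows that $t+\epsilon$ belongs to the set for small $\epsilon>0$. This contradiction gives $t=\beta$. Now use Lemma~\ref{lem:R}(b) and let $\eta\downarrow0$.
\end{proof}

\subsection{Thin and wide sectors}
With $a=1-b^2=0.805\ldots$, we have
\begin{equation}\label{eq:qint}
q(t)=\frac1t\int_0^t\frac{b\,ds}{1-a\sin^2s}.
\end{equation}
So $q$ increases on $(0,\pi/2)$, and its limits at the endpoints are $b$ and $1$.

\begin{corollary}\label{cor:acute}
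Let $\beta=\pi/2^k$ with $k\ge2$, and let $\beta/2<\alpha\le\beta$. Then
\[
\Kcb(\alpha)\le2^{1-2\alpha/\pi}e^{(\beta^3-\alpha^3)/21}<2^{1-2\alpha/\pi}\min\{e^{\alpha^3/3},\,1.021\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:qint},
\[
\frac{q(t)-b}{t^2}=ab\int_0^1\frac{x^2\,dx}{v(tx)},\qquad v(s)=\frac{s^2}{\sin^2s}-as^2>0 .
\]
The function $v$ decreases on $(0,\pi/4]$, because there
\[
\frac{v'(s)}{2s}=\frac{1-s\cot s}{\sin^2s}-a\le\frac1{1+\cos s}-a<0 .
\]
So on this interval $(q(t)-b)/t^2$ is at most its value at $\pi/4$, which is $0.1424\ldots<1/7$. It follows that
\[
\int_\alpha^\beta q(t)\,dt\le b(\beta-\alpha)+\frac{\beta^3-\alpha^3}{21}.
\]
Since $e^{b(\beta-\alpha)}=2^{2(\beta-\alpha)/\pi}$, Theorem~\ref{thm:flow} and Corollary~\ref{cor:dyadic} give the first inequality. For the second, $\beta<2\alpha$ shows that $(\beta^3-\alpha^3)/21$ is less than both $\alpha^3/3$ and $\beta^3/24<0.0202$.
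\end{proof}

\begin{corollary}\label{cor:wide}
For $0<\epsilon<\pi/2$ we have $\Kcb(\pi/2-\epsilon)\le e^\epsilon$. As $\epsilon\downarrow0$, both $K(\pi/2-\epsilon)$ and $\Kcb(\pi/2-\epsilon)$ equal $1+\epsilon+o(\epsilon)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:flow} with $\beta=\pi/2$, since $q\le1$. For $\alpha=\pi/2-\epsilon$ and fixed $t\in(0,1)$, the function under the supremum in \eqref{eq:2x2} equals
\[
\tan\frac{\pi t}4\cot\frac{\alpha t}2+O(\epsilon^2)=1+\frac{\epsilon t}{\sin(\pi t/2)}+O(\epsilon^2).
\]
Thus $\liminf_{\epsilon\downarrow0}(K(\alpha)-1)/\epsilon\ge t/\sin(\pi t/2)$, and the right side tends to $1$ as $t\uparrow1$.
\end{proof}

\begin{remark}\label{rem:acute}
Corollary~\ref{cor:acute} improves on \eqref{eq:PT} for every $\alpha<\pi/4$. To see this, write
\[
\sqrt{4-8\alpha/\pi}=2^{1-2\alpha/\pi}e^{w(\alpha)},\qquad w(\alpha)=b\alpha+\tfrac12\log(1-2\alpha/\pi).
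\]
The function $w$ is concave, vanishes at $0$ and $\pi/4$, and satisfies $w(\pi/8)>0.029$. So $w(\alpha)>0.07\alpha>\alpha^3/3$ on $(0,\pi/8]$. On $[\pi/8,\pi/4]$, the difference $w(\alpha)-((\pi/4)^3-\alpha^3)/21$ is concave, because $w''<-0.36$ and $2\alpha/7<0.23$. It is positive at $\pi/8$ and zero at $\pi/4$, hence positive in between.
\end{remark}

\section{Obtuse sectors}\label{sec:obtuse}

An extension obtained from the right angle has norm at most $\sqrt2$ on $\BB$, but norm at most $1$ on one slice. We use the second fact to bound it on the other slices.

\begin{theorem}\label{thm:obtuse}
Let $\pi/4<\alpha<\pi/2$ and $p=\pi/(4\alpha)$, and let $\rho,\kappa$ be as in \eqref{eq:kappa}. Then
\[
\Kcb(\alpha)\le\sqrt2\,(p\sin2\alpha)^\kappa<\sqrt2 .
\]
\end{theorem}

\begin{proof}
Let $\norm F\le1$ on $\Sigma_\alpha$ and $A\in\Mc_\alpha$. By Lemma~\ref{lem:ext} and $\Kcb(\pi/4)=\sqrt2$, there is $\Phi$ with $\norm\Phi_\infty\le\sqrt2$ and $\Phi(w,w/i)=F(w^{1/p})$ for $w\in\Sigma_{\pi/4}$. As $p<1$, the function $\varphi$ of Lemma~\ref{lem:pencil} is defined on all of $\C_+$, and $\varphi(\lambda_\alpha)=F(A)$. Put
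\[
\varrho(\lambda)=\Big|\frac{\lambda^p-i}{\lambda^p+i}\Big|,\qquad m(x)=\frac{1+\sqrt2x}{\sqrt2+x}.
\]

Fix $\lambda\in\C_+$ and $z$ with $0<\arg z<\arg\lambda$. Then $z^p=s(\lambda^p)^\tau$ for some $s>0$ and $0<\tau<1$. The holomorphic function $\mu\mapsto\Phi(s\mu^\tau,s\mu^{\tau-1})$ on $\C_+$ is bounded by $\sqrt2$. It has norm at most $1$ at $\mu=i$, and equals $\Phi_{p,\lambda}(z)$ at $\mu=\lambda^p$. Pairing it with unit vectors and applying the Schwarz--Pick lemma, we find
\begin{equation}\label{eq:SP}
\norm{\Phi_{p,\lambda}}_\infty\le\sqrt2\,m(\varrho(\lambda)).
\end{equation}

On the positive axis $\varrho=1$. On the negative axis,
\[
1\ge\varrho(-e^y)^2=\frac{\cosh py-\sin\pi p}{\cosh py+\sin\pi p}\ge\frac{1-\sin\pi p}{1+\sin\pi p}=\rho^2 .
\]
The function $y\mapsto\log m(e^y)$ vanishes at $0$. It is convex for $y\le0$, since its second derivative is
\[
\sqrt2e^y\big[(1+\sqrt2e^y)^{-2}-(\sqrt2+e^y)^{-2}\big]\ge0 .
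\]
Hence $m(x)\le x^\kappa$ for $\rho\le x\le1$. By \eqref{eq:real} and \eqref{eq:SP}, the upper limit of $\norm\varphi$ at a real point $r$ is therefore at most $\sqrt2\,\varrho(r)^\kappa$, with finitely many exceptions.

Finally, consider
\[
h(\lambda)=\frac{\lambda^p-i}{\lambda^p+i}\cdot\frac{\lambda-\overline{\lambda_\alpha}}{\lambda-\lambda_\alpha}.
\]
Since $\lambda_\alpha^p=i$, this function is holomorphic and zero-free on $\C_+$, and $|h(\lambda_\alpha)|=p\sin2\alpha$. It extends continuously and without zeros to $\RR\cup\{\infty\}$, with $|h|=\varrho$ on $\RR$. The maximum principle for $\log\norm\varphi-\kappa\log|h|-\log\sqrt2$ gives $\norm{F(A)}\le\sqrt2(p\sin2\alpha)^\kappa$. Lemma~\ref{lem:ext} extends this bound to $A\in\Kc_\alpha$. It is less than $\sqrt2$ because $\kappa>0$ and $p<1$.
\end{proof}

\begin{remark}\label{rem:obtuse}
Our bounds also improve on \eqref{eq:Cr} for every $\alpha\in(\pi/4,\pi/2)$. In terms of $\delta=1-2\alpha/\pi$, the right side of \eqref{eq:Cr} is the increasing concave function
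\[
C(\delta)=\tfrac12\big(1+\delta+\sqrt{1+6\delta+\delta^2}\big),
\]
with $C(0)=1$ and $C(0.15)=1.268\ldots$. For $\delta\le0.15$, concavity gives $\log C(\delta)\ge1.58\,\delta>\pi\delta/2$, so Corollary~\ref{cor:wide} is better. For $0.15\le\delta\le0.25$, Remark~\ref{rem:mono} and Theorem~\ref{thm:obtuse} give $\Kcb(\alpha)\le\Kcb(3\pi/8)<1.263<C(\delta)$. For $\delta\ge0.25$ we have $C(\delta)>\sqrt2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E.~McCarthy, \emph{Norm preserving extensions of holomorphic functions from subvarieties of the bidisk}, Ann. of Math. (2) \textbf{157} (2003), 289--312.

\bibitem{An} T.~And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{BC06} B.~Beckermann and M.~Crouzeix, \emph{A lenticular version of a von Neumann inequality}, Arch. Math. (Basel) \textbf{86} (2006), 352--355.

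\bibitem{BD} R.~Bhatia and C.~Davis, \emph{More matrix forms of the arithmetic-geometric mean inequality}, SIAM J. Matrix Anal. Appl. \textbf{14} (1993), 132--136.

\bibitem{BLM} D.~P.~Blecher and C.~Le~Merdy, \emph{Operator Algebras and Their Modules}, Oxford University Press, 2004.

\bibitem{CW} B.~J.~Cole and J.~Wermer, \emph{Pick interpolation, von Neumann inequalities, and hyperconvex sets}, in: Complex Potential Theory, Kluwer, 1994, 89--129.

\bibitem{Cr04} M.~Crouzeix, \emph{Bounds for analytical functions of matrices}, Integral Equations Operator Theory \textbf{48} (2004), 461--477.

\bibitem{Cr16} M.~Crouzeix, \emph{Some constants related to numerical ranges}, SIAM J. Matrix Anal. Appl. \textbf{37} (2016), 420--442.

\bibitem{Cr25} M.~Crouzeix, \emph{Numerical ranges and spectral sets: the unbounded case}, arXiv:2509.19792 (2025).

\bibitem{CD03} M.~Crouzeix and B.~Delyon, \emph{Some estimates for analytic functions of strip or sectorial operators}, Arch. Math. (Basel) \textbf{81} (2003), 559--566.

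\bibitem{Ka} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961), 246--274.

\bibitem{OAI} OpenAI, \emph{A direct proof of the complete Crouzeix inequality}, preprint, September 2026.

\bibitem{OAI2} OpenAI, \emph{The complete Crouzeix theorem: optimal similarity and a common positive boundary representation}, preprint, September 2026.

\bibitem{Pa} J.~E.~Pascoe, \emph{The spectral constant for the quantum cross and asymptotically sharp bounds for annuli}, arXiv:2505.06230 (2025).

\bibitem{Pau} V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{PT} M.~Putinar and G.~Tsikalas, \emph{A general framework for universal bounds on the analytic functional calculus}, arXiv:2611.01503 (2026).

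\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{St} E.~M.~Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem{Ze26} Z.~Zeng, \emph{Fixed convex-lens spectral constants: M\"obius reduction, sharp model theorems, and angle-dependent bounds}, arXiv:2609.25027 (2026).

\end{thebibliography}

\end{document}
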